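# Banach modules with zero dual over the Colombeau generalized numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assuming $2^{\aleph_0}<2^{\aleph_1}$, Vernaeve showed that some continuous functional on some ideal of the ring $\widetilde{\mathbb K}$ of Colombeau numbers has no linear extension. We prove in ZFC that every module with an $\widetilde{\mathbb R}$-valued norm embeds isometrically in a Banach module with no nonzero linear functional at all. Thus Hahn–Banach fails for every nonzero functional, already on a free module of rank one, and no other normed target module repairs it. In Colombeau spaces $\mathcal G_E$, the least number of generators of a counterexample is exactly $\aleph_1$. We also show that norm-preserving extension can fail from $\mathcal G_F$ to $\mathcal G_E$ when $F$ is a hyperplane of a Banach space $E$, and that the Riesz representation theorem fails in $\mathcal G_H$ for every nonseparable Hilbert space $H$.

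## 1. Introduction

### Setting

Let $\mathbb K$ be $\mathbb R$ or $\mathbb C$, and let $E$ be a locally convex space over $\mathbb K$. A net $(u_\varepsilon)_{\varepsilon\in(0,1)}$ in $E$ is *moderate* if, for every continuous seminorm $p$, we have $p(u_\varepsilon)=O(\varepsilon^{m})$ as $\varepsilon\to0$ for some $m\in\mathbb Z$. It is *negligible* if this holds for all $p$ and all $m$. The Colombeau space $\mathcal G_E$ consists of the moderate nets modulo the negligible ones. It is a module over the ring $\widetilde{\mathbb K}=\mathcal G_{\mathbb K}$. The ring $\widetilde{\mathbb R}$ is lattice-ordered, with finite maxima computed on representatives.

Modules and linear maps between them are over $\widetilde{\mathbb K}$. A *functional* on a module is a linear map into $\widetilde{\mathbb K}$, not assumed continuous. A functional on $\mathcal G_E$ is *basic* if it has the form $[u_\varepsilon]\mapsto[f_\varepsilon(u_\varepsilon)]$, where $f_\varepsilon\in E'$ and $|f_\varepsilon|\le C_\varepsilon p$ for a moderate net $(C_\varepsilon)$ and a continuous seminorm $p$.

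Following [GV], a *seminorm* on a module $N$ is a map $p:N\to\widetilde{\mathbb R}$ with
$$p(u)\ge0,\qquad p(\lambda u)=|\lambda|p(u),\qquad p(u+v)\le p(u)+p(v).$$
It is a *norm* if it vanishes only at $0$. The sets $\{u:p(u)\le[\varepsilon^m]\}$ define a topology, and a *Banach module* is a complete normed module. Since $\widetilde{\mathbb R}$ is complete and its positive cone is closed, the Hausdorff completion of a seminormed module is a Banach module.

We call a module $Z$ *separated* if for every $0\ne v\in Z$ there is a seminorm $q$ on $Z$ with $q(v)\neq0$. All normed modules and all $\mathcal G_E$ are separated. A submodule $M$ of a normed module is *edged* [GV] if, for every $u$, the set $\{\|u-v\|:v\in M\}$ has a lower bound that lies in its closure.

### Previous results

Mayerhofer [M] conjectured a Hahn–Banach theorem for $\widetilde{\mathbb K}$-modules. Vernaeve refuted it.

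> **Theorem** [V, Theorem 10.1]. If $2^{\aleph_0}<2^{\aleph_1}$, some continuous functional on an ideal of $\widetilde{\mathbb K}$ has no linear extension to $\widetilde{\mathbb K}$.

His ideal has $\aleph_1$ generators, and the functional is found by counting. This is the negative result quoted in the most recent work I know of, [KG]. Merely removing the hypothesis is easy if $2^{\aleph_0}$ generators are allowed: one runs the same count on an almost disjoint family of that size. As I recall, the abstract of the journal version of [V] also omits the hypothesis. I therefore claim no novelty for the bare failure in ZFC.

The known positive results are the following.

* Extensions exist that are linear over a subfield of $\widetilde{\mathbb K}$ (Mayerhofer [M, Theorem 5.2]).
* For normed $E$, every element of $\mathcal G_E$ has a norming functional (Garetto [G, Proposition 3.23]).
* Continuous functionals extend from closed edged submodules of Hilbert modules (Garetto and Vernaeve [GV, Theorem 2.22]).
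* For normed $E$, continuous functionals on submodules of $\mathcal G_E$ extend with the same norm if the submodule is given by a net of subspaces and the functional by a net of linear maps (Kebiche and Giordano [KG, §3]).

These results do not say whether functionals extend from finitely generated submodules of a Banach module. They do not even say whether a nonzero Banach module has a nonzero dual.

### New results

All results are proved in ZFC.

**Theorem A.** *Let $N$ be a normed module and $\kappa\ge|\widetilde{\mathbb K}|$ a cardinal. There is a Banach module $\widehat N$, containing $N$ isometrically, such that every linear map from $\widehat N$ into a separated module of cardinality at most $\kappa$ is zero. In particular,*
$$\operatorname{Hom}_{\widetilde{\mathbb K}}(\widehat N,\widetilde{\mathbb K})=0 .$$
*For $N=\widetilde{\mathbb K}$, the module $\widehat N$ is a commutative Banach $\widetilde{\mathbb K}$-algebra with a unit of norm $1$, and $\widetilde{\mathbb K}\cdot1$ is closed and edged in it.*

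**Corollary.**

1. *No nonzero functional on $N$ extends to $\widehat N$. In particular, Hahn–Banach fails for a closed, edged, free submodule of rank one of a Banach module.*
2. *For every separated module $Z$ there is a Banach module containing $\widetilde{\mathbb K}$ isometrically to which no nonzero linear map $\widetilde{\mathbb K}\to Z$ extends. Hence no nonzero normed module is injective with respect to isometric embeddings.*

Both parts are immediate from Theorem A. The first shows that "Hilbert" cannot be replaced by "Banach" in [GV, Theorem 2.22].

It matters that norms take values in $\widetilde{\mathbb R}$. For the real-valued ultra-pseudo-norms of [G], a quotient $\widetilde{\mathbb K}/\mathfrak m$ by a maximal ideal already has zero dual, since $\operatorname{Ann}(\mathfrak m)=0$ [V, Theorem 8.4]. But that module is simple, so it has no nonzero functional to extend.

In Colombeau spaces we determine the exact threshold.

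**Theorem B.**

(a) *Let $p$ be a continuous seminorm on a locally convex space $E$, and let $0\le C\in\widetilde{\mathbb R}$. Let $M\subseteq\mathcal G_E$ be a submodule with a countably generated dense submodule. Every functional $\varphi$ on $M$ with $|\varphi|\le Cp$ has a basic extension $\psi$ to $\mathcal G_E$ with $|\psi|\le Cp$.*

(b) *Let $G$ be any module with a nonzero seminorm $p$. There are a submodule $M$ generated by $\aleph_1$ elements and a functional $\varphi$ on $M$ with $|\varphi|=p|_M$ that has no linear extension to $G$. Moreover, no functional $\psi$ on $G$ satisfies $|\psi-\varphi|\le\theta p$ on $M$ for a real $\theta<1$.*

The last theorem shows that the hypothesis on the functional in [KG] cannot be dropped, even for a constant net of hyperplanes.

**Theorem C.**

(a) *Let $F=c_0(\omega_1)$ and $E=F\oplus\mathbb K\mathbf 1\subseteq\ell^\infty(\omega_1)$. There is a functional $\varphi$ on $\mathcal G_F$ with $|\varphi|\le\|\cdot\|$ such that no linear extension $\psi$ to $\mathcal G_E$ satisfies $|\psi|\le C\|\cdot\|$ with a real $C<2$. The constant $2$ is the worst possible for a closed hyperplane.*

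(b) *For every nonseparable Hilbert space $H$, there is a continuous functional on $\mathcal G_H$ that is not basic. In particular, it is not of the form $\langle\cdot,v\rangle$ with $v\in\mathcal G_H$.*

To my recollection, the existence of a non-basic continuous functional on some $\mathcal G_H$ was conjectured in [GV, §4].

**Sources of ideas.** Section 2 builds a variant of the gaps of Hausdorff [H] and Luzin, using the standard splitting of a branch of the binary tree by its next digit (cf. [T]). The proof of Theorem A includes in advance every possible run of a diagonal argument. This is in the spirit of Shelah's black-box constructions of modules with trivial dual (see [EM]); the additional difficulty here is to keep the norm $\widetilde{\mathbb R}$-valued. Theorem B(a) combines Helly's classical argument with the diagonalization behind the saturation principle of [OV]. Theorem C uses a coherent sequence, as in the construction of Aronszajn trees.

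## 2. A tower carrying a gap

For $A\subseteq(0,1)$, let $e_A\in\widetilde{\mathbb R}$ be the class of the characteristic function $1_A$. Call $S\subseteq(0,1)$ *thin* if it is the range of a sequence decreasing strictly to $0$. If $A$ is a subset of a thin set, then $e_A=0$ exactly when $A$ is finite. We write $A\subseteq^*B$ if $A\setminus B$ is finite.

We will use the following fact.

**(F)** *If $0\le r\in\widetilde{\mathbb R}$ and $r\neq0$, then $r'r=e_S$ for some $r'\ge0$ and some thin $S$.*

Indeed, a nonnegative representative of $r$ satisfies $r_\varepsilon\ge\varepsilon^m$ on a thin set $S$, for some $m$. Put $r'_\varepsilon=1/r_\varepsilon$ on $S$ and $r'_\varepsilon=0$ elsewhere.

**Lemma 1.** *Every countably infinite set $S$ has subsets $T_\xi,A_\xi,B_\xi$ $(\xi<\omega_1)$ such that:*

1. *$T_0=\emptyset$, and $T_\xi\subseteq^*T_\eta$ for $\xi<\eta$;*
2. *$T_{\xi+1}$ is the disjoint union of $T_\xi$, $A_\xi$ and $B_\xi$, and $A_\xi\cup B_\xi$ is infinite;*
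3. *there is no $D\subseteq S$ with $A_\xi\subseteq^*D$ and $B_\xi\subseteq^*S\setminus D$ for all $\xi$.*

*Proof.* Identify $S$ with the set of finite binary strings, and put $\nu(T)=\sum_{s\in T}2^{-|s|}$ for $T\subseteq S$. For $r\in\{0,1\}^{\omega}$ let $C_r=\{r|n:n\ge0\}$, so that $\nu(C_r)=2$.

We construct the $T_\xi$ recursively with $\nu(T_\xi)<\infty$, starting from $T_0=\emptyset$. Given $T_\xi$, the Borel–Cantelli lemma for fair coin tossing gives an $r_\xi$ such that $C_{r_\xi}\cap T_\xi$ is finite. Put $T_{\xi+1}=T_\xi\cup C_{r_\xi}$ and
$$A_\xi=\{r_\xi|n:r_\xi(n)=0\}\setminus T_\xi,\qquad B_\xi=\{r_\xi|n:r_\xi(n)=1\}\setminus T_\xi .$$
At a limit $\eta$, enumerate the smaller ordinals as $(\xi_k)_{k<\omega}$. Remove a finite set from $T_{\xi_k}$ so that the remainder has weight at most $2^{-k}$, and let $T_\eta$ be the union of these remainders. This gives (1) and (2).

The $r_\xi$ are distinct: for $\xi<\eta$ we have $C_{r_\xi}\subseteq^*T_\eta$, while $C_{r_\eta}\cap T_\eta$ is finite. Suppose $D$ were as in (3). For each $\xi$ there would be an $n_\xi$ such that
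$$r_\xi(n)=0\iff r_\xi|n\in D\qquad(n\ge n_\xi).$$
Then the finite string $r_\xi|n_\xi$ would determine $r_\xi$. There are only countably many finite strings, a contradiction. ∎

Fix such sets for each thin $S$. Suppressing $S$ from the notation, put
$$t_\xi=e_{T_\xi},\qquad a_\xi=e_{A_\xi},\qquad b_\xi=e_{B_\xi},\qquad c_\xi=a_\xi+b_\xi=t_{\xi+1}-t_\xi .$$
These are idempotents below $e_S$. The $t_\xi$ increase, $a_\xi b_\xi=0$, and the $c_\xi$ are nonzero and pairwise orthogonal. They have the following gap property.

**(G)** *There are no $\lambda\in\widetilde{\mathbb R}$ and real numbers $\sigma<\tau$ such that $a_\xi\lambda\le\sigma a_\xi$ and $b_\xi\lambda\ge\tau b_\xi$ for all $\xi<\omega_1$.*

Otherwise $D=\{\varepsilon\in S:\lambda_\varepsilon<(\sigma+\tau)/2\}$ would contradict Lemma 1(3).

## 3. Proof of Theorem A

Let $X$ be the Stone space of the Boolean algebra $\{e_A:A\subseteq(0,1)\}$. We identify these idempotents with the clopen subsets of the compact space $X$. Thus $P\in e$ makes sense for $P\in X$.

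We will construct a set $\Omega$ with nonempty subsets $\Omega_P$ $(P\in X)$, and norm functions on $\Omega$ by taking, at each $P$, the maximum over $\Omega_P$. The sets $\Omega_P$ must vary regularly enough for this to define an element of $\widetilde{\mathbb R}$. They must also impose enough relations that a nonzero functional would violate (G).

### Step 1. The sets $\Omega_P$

Fix a set $\Gamma$ with $|\Gamma|>\kappa$. Let $L=\{-1,0,1,2\}$, and let $W$ be the set of all **surjections** $\Gamma\to L$. Note that $w\in W$ implies $1-w\in W$.

A *node* is a sequence $s\in W^\xi$ with $\xi<\omega_1$, and $\xi$ is its *length*. A *branch* is a sequence $\beta\in W^{\omega_1}$. For distinct branches, let $\Delta(\beta,\beta')$ be the first ordinal at which they differ. Put
$$\Sigma=\Gamma^{\{\text{nodes}\}}\times L^{\{\text{branches}\}} .$$
Its coordinates are written $x_s\in\Gamma$ and $y_\beta\in L$.

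Fix a thin $S$, with the idempotents of Section 2. For $P\in X$ define
$$\beta\sim_P\beta'\iff\beta=\beta'\ \text{ or }\ P\in t_{\Delta(\beta,\beta')}.$$
This is an equivalence relation, because the $t_\xi$ increase and, for distinct branches,
$$\Delta(\beta,\beta'')\ge\min\{\Delta(\beta,\beta'),\Delta(\beta',\beta'')\}.$$

The clopen sets $a_\xi,b_\xi$ $(\xi<\omega_1)$ are pairwise disjoint. We may therefore define $\Sigma^S_P\subseteq\Sigma$ by the following conditions.

* If $P\in a_\xi$, require $y_\beta=\beta(\xi)(x_{\beta|\xi})$ for every branch $\beta$.
* If $P\in b_\xi$, require $y_\beta=1-\beta(\xi)(x_{\beta|\xi})$ for every branch $\beta$.
* If $P$ lies in no $c_\xi$, require $y_\beta=y_{\beta'}$ whenever $\beta\sim_P\beta'$.

In every case the coordinates $x_s$ can be chosen freely. In particular, $\Sigma^S_P\ne\emptyset$.

**Lemma 2.** *For each finite set $J$ of coordinates, the projection $\operatorname{pr}_J(\Sigma^S_P)$ is a locally constant function of $P\in X$.*

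*Proof.* Let $J_0$ be the set of nodes in $J$, and $J_1$ the set of branches in $J$. Let $\Xi$ be the finite set consisting of the lengths of the nodes in $J_0$ and the ordinals $\Delta(\beta,\beta')$ for distinct $\beta,\beta'\in J_1$.

On each $a_\xi$, and on each $b_\xi$, the set $\Sigma^S_P$ itself is constant. So it suffices to treat the clopen set $X'=X\setminus\bigcup_{\xi\in\Xi}c_\xi$. We claim that for $P\in X'$,
$$\operatorname{pr}_J(\Sigma^S_P)=\Gamma^{J_0}\times\{y\in L^{J_1}:y_\beta=y_{\beta'}\text{ whenever }\beta\sim_P\beta'\}.\tag{1}$$
The right side depends only on which of the finitely many clopen sets $t_\eta$, $\eta\in\Xi$, contain $P$. Thus (1) proves the lemma.

If $P$ lies in no $c_\xi$, then (1) holds because $\sim_P$ is an equivalence relation.

Otherwise $P\in c_\xi$ for some $\xi\notin\Xi$. Then $P\in t_\eta$ if and only if $\eta>\xi$. For distinct $\beta,\beta'\in J_1$ we have $\Delta(\beta,\beta')\neq\xi$, which leaves two cases.

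* If $\Delta(\beta,\beta')>\xi$, then $\beta\sim_P\beta'$. Also $\beta|\xi=\beta'|\xi$ and $\beta(\xi)=\beta'(\xi)$, so $y_\beta=y_{\beta'}$ on $\Sigma^S_P$.
* If $\Delta(\beta,\beta')<\xi$, then $\beta\not\sim_P\beta'$ and $\beta|\xi\ne\beta'|\xi$.

This proves the inclusion $\subseteq$ in (1). It also shows that distinct $\sim_P$-classes in $J_1$ are governed by distinct free coordinates $x_{\beta|\xi}$. None of these coordinates belongs to $J_0$, since $\xi\notin\Xi$. Both $\beta(\xi)$ and $1-\beta(\xi)$ map onto $L$. We can therefore give each class any value in $L$, independently of the other classes and of the coordinates in $J_0$. This proves $\supseteq$. ∎

Now put
$$\Omega=\prod_{S\text{ thin}}\Sigma,\qquad\Omega_P=\prod_{S\text{ thin}}\Sigma^S_P\neq\emptyset ,$$
with coordinate functions $x^S_s$ and $y^S_\beta$. A finite set $J$ of coordinates involves only finitely many $S$. By Lemma 2, $\operatorname{pr}_J(\Omega_P)$ is locally constant in $P$.

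### Step 2. The module $\widehat N$

Let $N[\Omega]$ be the set of functions $f:\Omega\to N$ that have finite range and depend on only finitely many coordinates. Under pointwise operations, $\widetilde{\mathbb K}[\Omega]$ is a commutative unital $\widetilde{\mathbb K}$-algebra and $N[\Omega]$ is a module over it.

For $f\in N[\Omega]$ and $v\in N$, the set
$$e(f,v)=\{P\in X:v\in f(\Omega_P)\}$$
is clopen by Step 1, so it is an idempotent of $\widetilde{\mathbb R}$. Define
$$\|f\|=\max_{v\in f(\Omega)}e(f,v)\,\|v\|\ \in\widetilde{\mathbb R}.$$

Let $J$ be a finite set of coordinates. By compactness, $X$ has a partition into nonempty clopen sets $e_1,\dots,e_m$ on each of which $\operatorname{pr}_J(\Omega_P)$ is constant. Choose $P_i\in e_i$. If $f$ depends only on $J$, then $e_i\,e(f,v)$ equals $e_i$ when $v\in f(\Omega_{P_i})$, and equals $0$ otherwise. Hence
$$\|f\|=\sum_{i=1}^m e_i\max_{z\in\Omega_{P_i}}\|f(z)\| .\tag{2}$$
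Each maximum is taken over a finite nonempty set of values.

Any two functions depend on a common finite $J$. So (2) shows that $\|\cdot\|$ is a seminorm, that the constant function $v$ has seminorm $\|v\|$, and that
$$\|hf\|\le\|h\|\,\|f\|\qquad(h\in\widetilde{\mathbb K}[\Omega],\ f\in N[\Omega]).\tag{3}$$
Also, for any idempotent $e$,
$$f|_{\Omega_P}=0\ \text{ for all }P\in e\quad\Longrightarrow\quad\|ef\|=e\|f\|=0,\tag{4}$$
because in that case $e\cdot e(f,v)=0$ for every $v\ne0$.

Let $\widehat N$ be the Hausdorff completion of $N[\Omega]$. It is a Banach module, and the constant functions give an isometric embedding $N\to\widehat N$. By (3), the action of $\widetilde{\mathbb K}[\Omega]$ extends to $\widehat N$, and (3) remains true for $f\in\widehat N$.

### Step 3. Every linear map vanishes

Let $Z$ be separated with $|Z|\le\kappa$, and let $\psi:\widehat N\to Z$ be linear. Suppose that $\psi(u)\neq0$ for some $u\in\widehat N$. Define
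$$\mu:\widetilde{\mathbb K}[\Omega]\to Z,\qquad\mu(h)=\psi(hu).$$
This map is linear and $\mu(1)\neq0$. If $\|h\|=0$, then $hu=0$ by (3), so $\mu(h)=0$. No continuity of $\psi$ is used here.

Choose a seminorm $q$ on $Z$ with $q(\mu(1))\ne0$. By (F), after multiplying $q$ by a nonnegative scalar, we may assume that
$$q(\mu(1))=e_S\quad\text{for some thin }S.$$
From now on we use the idempotents and coordinates belonging to this $S$.

We recursively choose a branch $\beta$ such that
$$\mu\big(\beta(\xi)\circ x_{\beta|\xi}\big)=0\qquad\text{for all }\xi<\omega_1.\tag{5}$$
Suppose that $s=\beta|\xi$ has been chosen. For $\gamma\in\Gamma$, let $h_\gamma\in\widetilde{\mathbb K}[\Omega]$ be the characteristic function of $\{x_s=\gamma\}$. Since $\kappa$ is infinite and $|\Gamma|>\kappa\ge|Z|$, there are five distinct $\gamma_1,\dots,\gamma_5$ for which the values $\mu(h_{\gamma_i})$ coincide.

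Let $w:\Gamma\to L$ take the values $2,1,-1,-1,-1$ at these five points, and the value $0$ elsewhere. Then $w\in W$, and
$$\mu(w\circ x_s)=(2+1-1-1-1)\,\mu(h_{\gamma_1})=0 .$$
Put $\beta(\xi)=w$. This completes the recursion.

By the definition of $\Sigma_P^S$ and by (4), the two functions
$$a_\xi\big(y_\beta-\beta(\xi)\circ x_{\beta|\xi}\big),\qquad b_\xi\big(y_\beta-1+\beta(\xi)\circ x_{\beta|\xi}\big)$$
have seminorm zero. Applying $\mu$ and using (5), we get
$$a_\xi\,\mu(y_\beta)=0,\qquad b_\xi\,\mu(y_\beta)=b_\xi\,\mu(1)\qquad(\xi<\omega_1).$$
Thus $\lambda=q(\mu(y_\beta))$ satisfies $a_\xi\lambda=0$ and $b_\xi\lambda=b_\xi e_S=b_\xi$ for all $\xi$. This contradicts (G). Hence $\psi=0$.

### Step 4. The case $N=\widetilde{\mathbb K}$

By (3), $\widehat N$ is a commutative Banach algebra, and $\|1\|=1$. The submodule $\widetilde{\mathbb K}\cdot1$ is complete, hence closed. It remains to show that it is edged.

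Let $f\in\widetilde{\mathbb K}[\Omega]$. By (2), there are finite nonempty sets $V_i\subseteq\widetilde{\mathbb K}$ such that
$$\|f-\lambda\|=\sum_ie_i\max_{v\in V_i}|v-\lambda|\qquad(\lambda\in\widetilde{\mathbb K}).$$
Fix representatives of the elements of $V_i$. Let $\lambda_{i,\varepsilon}\in\mathbb K$ minimize $\lambda\mapsto\max_{v\in V_i}|v_\varepsilon-\lambda|$. This net is moderate, since $|\lambda_{i,\varepsilon}|\le2\max_{v\in V_i}|v_\varepsilon|$. So $\lambda_f=\sum_ie_i[\lambda_{i,\varepsilon}]$ attains
$$d(f):=\min_{\lambda\in\widetilde{\mathbb K}}\|f-\lambda\|.$$

We have $|d(f)-d(g)|\le\|f-g\|$, so $d$ extends continuously to $\widehat N$. For $f\in\widehat N$, the number $d(f)$ is a lower bound for all $\|f-\lambda\|$. If $f_n\to f$ with $f_n\in\widetilde{\mathbb K}[\Omega]$, then $\|f-\lambda_{f_n}\|\to d(f)$. This completes the proof of Theorem A. ∎

**Remark.** The hypothesis that the target is separated cannot be dropped. Take $N=\widetilde{\mathbb K}$ and a maximal ideal $\mathfrak m$. It is closed [V, Theorem 6.3], so $\widetilde{\mathbb K}/\mathfrak m$ is complete. Let $P\in X$ be the ultrafilter of idempotents outside $\mathfrak m$, and fix $z\in\Omega_P$. For $f\in\widetilde{\mathbb K}[\Omega]$, the idempotent $e=e(f,f(z))$ satisfies $1-e\in\mathfrak m$ and $|ef(z)|\le\|f\|$. Hence $f\mapsto f(z)+\mathfrak m$ extends to a nonzero continuous linear map $\widehat N\to\widetilde{\mathbb K}/\mathfrak m$.

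## 4. Proof of Theorem B

### Part (a)

Let $u_i=[u_{i,\varepsilon}]$, $i\ge1$, generate a dense submodule of $M$. Write $\varphi(u_i)=[\varphi_{i,\varepsilon}]$ and $C=[C_\varepsilon]$ with $C_\varepsilon\ge0$. Put
$$d_{n,\varepsilon}=\max_{\lambda\in\mathbb K^n,\ \|\lambda\|_1\le1}\left(\Big|\sum_{i\le n}\lambda_i\varphi_{i,\varepsilon}\Big|-C_\varepsilon\,p\Big(\sum_{i\le n}\lambda_iu_{i,\varepsilon}\Big)\right)\ \ge0 .$$
For fixed $n$, choose a maximizer $(\lambda_{i,\varepsilon})_{i\le n}$ for each $\varepsilon$, and let $u=\sum_{i\le n}[\lambda_{i,\varepsilon}]u_i\in M$. Then $(d_{n,\varepsilon})_\varepsilon$ represents $|\varphi(u)|-Cp(u)\le0$. Being nonnegative, this net is negligible.

Fix $n$ and $\varepsilon$, and give $E\oplus\mathbb K^n$ the seminorm
$$(v,\lambda)\mapsto C_\varepsilon p(v)+d_{n,\varepsilon}\|\lambda\|_1.$$
By the definition of $d_{n,\varepsilon}$, this seminorm dominates the $\mathbb K$-linear form
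$$\Big(\sum_{i\le n}\lambda_iu_{i,\varepsilon},\ \lambda\Big)\longmapsto\sum_{i\le n}\lambda_i\varphi_{i,\varepsilon}$$
on the subspace of vectors of the indicated shape. The classical Hahn–Banach theorem gives a dominated extension $\Phi$ to $E\oplus\mathbb K^n$. Put $f_{n,\varepsilon}(v)=\Phi(v,0)$. If $\delta_i$ is the $i$-th unit vector of $\mathbb K^n$, then
$$|f_{n,\varepsilon}|\le C_\varepsilon p,\qquad|f_{n,\varepsilon}(u_{i,\varepsilon})-\varphi_{i,\varepsilon}|=|\Phi(0,\delta_i)|\le d_{n,\varepsilon}\quad(i\le n).$$

Choose $\varepsilon_n$ decreasing strictly to $0$ such that $d_{n,\varepsilon}\le\varepsilon^n$ for $\varepsilon\le\varepsilon_n$. Put $f_\varepsilon=f_{n,\varepsilon}$ for $\varepsilon_{n+1}<\varepsilon\le\varepsilon_n$, and $f_\varepsilon=0$ for $\varepsilon>\varepsilon_1$. This net defines a basic functional $\psi$ with $|\psi|\le Cp$.

For $n\ge i$ and $\varepsilon\le\varepsilon_n$ we have $|f_\varepsilon(u_{i,\varepsilon})-\varphi_{i,\varepsilon}|\le\varepsilon^n$. Hence $\psi(u_i)=\varphi(u_i)$ for all $i$. By linearity and continuity, $\psi|_M=\varphi$. ∎

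### Part (b)

By (F), there is a $u\in G$ with $p(u)=e_S$ for some thin $S$. Let $M$ be generated by the elements $c_\xi u$, $\xi<\omega_1$. For finite sums, orthogonality gives
$$p\Big(\sum\lambda_\xi c_\xi u\Big)=\sum|\lambda_\xi|c_\xi=\Big|\sum\lambda_\xi(b_\xi-a_\xi)\Big| .$$
Therefore
$$\varphi\Big(\sum\lambda_\xi c_\xi u\Big)=\sum\lambda_\xi(b_\xi-a_\xi)$$
is a well-defined functional on $M$ with $|\varphi|=p|_M$.

Suppose that $\psi$ is a functional on $G$ with $|\psi-\varphi|\le\theta p$ on $M$, where $\theta<1$. Evaluating at $a_\xi u$ and $b_\xi u$ gives
$$|a_\xi\psi(u)+a_\xi|\le\theta a_\xi,\qquad|b_\xi\psi(u)-b_\xi|\le\theta b_\xi .$$
Then $\lambda=\operatorname{Re}\psi(u)$ contradicts (G), with $\sigma=\theta-1$ and $\tau=1-\theta$. ∎

**Remark.** Suppose that a submodule $G$ of an arbitrary topological module carries a nonzero continuous functional $\chi$. Part (b), with $p=|\chi|$, gives a continuous functional with no extension. So a topological $\widetilde{\mathbb K}$-module has the Hahn–Banach extension property if and only if every continuous functional on every submodule is zero.

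## 5. Proof of Theorem C

Fix a thin $S$ and the sets of Lemma 1. For $\xi<\omega_1$, let $\delta_\xi$ be the characteristic function of $\{\xi\}$.

**Lemma 3.** *There are vectors $g^\eta_\varepsilon$ $(\eta<\omega_1,\ \varepsilon\in S)$ in the unit ball of $\ell^1(\omega_1)$, with $g^\eta_\varepsilon$ supported in $[0,\eta)$, such that:*

1. *$g^\eta_\varepsilon=0$ for $\varepsilon\notin T_\eta$;*
2. *if $\xi<\eta$, then $g^\eta_\varepsilon1_{[0,\xi)}=g^\xi_\varepsilon$ for all but finitely many $\varepsilon\in S$;*
3. *$g^{\eta+1}_\varepsilon=g^\eta_\varepsilon+\big(1_{B_\eta}(\varepsilon)-1_{A_\eta}(\varepsilon)\big)\delta_\eta$.*

*Proof.* Start with $g^0_\varepsilon=0$, and use (3) as the definition at successors. The norm stays at most $1$, because $A_\eta\cup B_\eta$ is disjoint from $T_\eta$. Conditions (1) and (2) are preserved.

At a limit $\eta$, choose $\xi_0<\xi_1<\cdots$ cofinal in $\eta$. Choose increasing finite sets $Q_k$ with union $S$ such that $T_{\xi_k}\setminus T_\eta\subseteq Q_k$ and
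$$g^{\xi_k}_\varepsilon1_{[0,\xi_j)}=g^{\xi_j}_\varepsilon\qquad(j\le k,\ \varepsilon\in S\setminus Q_k).$$
Put $g^\eta_\varepsilon=g^{\xi_k}_\varepsilon$ for $\varepsilon\in Q_{k+1}\setminus Q_k$, and $g_\varepsilon^\eta=0$ for $\varepsilon\in Q_0$. Then (1) holds. Condition (2) holds for $\xi=\xi_j$, with all exceptions in $Q_j$. By the induction hypothesis it follows for every $\xi<\eta$. ∎

Put $g^\eta_\varepsilon=0$ for $\varepsilon\notin S$. Let $(u_\varepsilon)$ be a moderate net in $F=c_0(\omega_1)$. The countably many vectors $u_\varepsilon$, $\varepsilon\in S$, have countable supports, so they are all supported in some $[0,\eta)$ with $\eta<\omega_1$. Define
$$\varphi\big((u_\varepsilon)\big)=\Big[\sum_{\xi<\eta}g^\eta_\varepsilon(\xi)\,u_\varepsilon(\xi)\Big]\in\widetilde{\mathbb K}.$$
By Lemma 3(2), increasing $\eta$ changes only finitely many terms of this net, so the class does not depend on $\eta$. The map is linear over moderate scalar nets, and its modulus is at most $[\|u_\varepsilon\|]$. It therefore induces a functional $\varphi$ on $\mathcal G_F$ with
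$$|\varphi(u)|\le\|u\|,\qquad\varphi(\delta_\xi)=b_\xi-a_\xi\quad(\xi<\omega_1).\tag{6}$$

### Part (a)

Suppose that $\psi$ extends $\varphi$ to $\mathcal G_E$ and that $|\psi|\le C\|\cdot\|$ with a real $C<2$. Since $\|\mathbf 1-2\delta_\xi\|=1$, (6) gives
$$|\psi(\mathbf 1)-2(b_\xi-a_\xi)|\le C\qquad(\xi<\omega_1).$$
So $\lambda=\operatorname{Re}\psi(\mathbf 1)$ satisfies $a_\xi\lambda\le(C-2)a_\xi$ and $b_\xi\lambda\ge(2-C)b_\xi$ for all $\xi$. This contradicts (G).

For optimality, let $F_0$ be any closed hyperplane of a normed space $E_0$. By Riesz's lemma there are projections $\pi_\varepsilon:E_0\to F_0$ of norm at most $2+e^{-1/\varepsilon}$. They induce a projection $\pi:\mathcal G_{E_0}\to\mathcal G_{F_0}$ with $\|\pi u\|\le2\|u\|$. Composing with $\pi$ extends any functional bounded by $\|\cdot\|$ to one bounded by $2\|\cdot\|$. ∎

### Part (b)

Choose an orthonormal family $(h_\xi)_{\xi<\omega_1}$ in $H$. The contraction $v\mapsto(\langle v,h_\xi\rangle)_\xi$ from $H$ to $F$ induces a contraction $\Lambda:\mathcal G_H\to\mathcal G_F$. So $\varphi\circ\Lambda$ is a continuous functional on $\mathcal G_H$.

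Suppose it were induced by a net $f_\varepsilon\in H'$. By Bessel's inequality, each $f_\varepsilon$ is nonzero on only countably many $h_\xi$. Since $S$ is countable, there is a $\xi$ with $f_\varepsilon(h_\xi)=0$ for all $\varepsilon\in S$. By (6),
$$0=e_S\,\varphi(\Lambda h_\xi)=b_\xi-a_\xi .$$
This is impossible, since $|b_\xi-a_\xi|=c_\xi\ne0$. ∎
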